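\documentclass[10pt]{amsart}
\usepackage{amssymb,xypic}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exams}[thm]{Examples}
\newtheorem{exam}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\bd}{\mathbf d}
\newcommand{\T}{\mathsf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ham}{\operatorname{Ham}}
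\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HP}{\widetilde{HP}{}}

\title{Higher string brackets as higher Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free loop space, Cyclic homology, Maurer--Cartan, Gravity algebra, Multisymplectic geometry}

\begin{document}

\begin{abstract}
Abbaspour, Tradler and Zeinalian mapped the even part of the algebraic string Lie algebra to a Poisson algebra of functions on Maurer--Cartan solutions. We lift their map to Hamiltonian differential forms. These forms make up a gravity algebra, and the lift respects the string brackets of every arity and in every degree. Letting the rank vary, we determine its kernel and its image. For a connected algebra it is an isomorphism onto an intrinsically defined algebra of Hamiltonian forms. If the algebra is also formal, the functions in the image of the original map are characterized by the invariance of a closed $3$-form.
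\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Goldman \cite{Gold} found that the Poisson brackets of trace functions on the moduli space of flat connections on a surface are governed by a Lie bracket of closed curves. Chas and Sullivan \cite{CS} defined such a bracket on the equivariant homology of the free loop space of any closed oriented manifold, and its relation to holonomy was established in \cite{CFP,AZ}. They also defined an $n$-ary string bracket for every $n\geq2$. Together these operations form a gravity algebra in the sense of Getzler \cite{Ge}.

In the algebraic version of the theory, one works with the negative cyclic cohomology $HC_-^\bullet(A)$ of a differential graded algebra (dga) $A$ with a nondegenerate trace. Abbaspour, Tradler and Zeinalian \cite[Theorem 1]{ATZ} proved that pairing with $\sum_n1\otimes a^{\otimes n}$ is a map of Lie algebras
$$\rho:HC_-^{2\bullet}(A)\to\mathcal O(\MC),$$
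where $\MC$ is the moduli space of solutions of $d_Aa+a^2=0$. There are now versions of this theorem in all degrees, for derived representation schemes \cite{BCER,CE} and for cyclic $A_\infty$ algebras and categories \cite{GGHZ,U}, where the map is also quantized. Brav and Rozenblyum constructed chain level gravity algebras for Calabi--Yau categories \cite{BrR}, and have announced a theorem of Goldman type for their moduli of objects \cite{Roz}. By the theorem of Loday, Quillen and Tsygan, the functions in infinite rank are freely generated by traces; see \cite{LQ,Ts,BR1,BR2}. As far as we know, none of this work gives the moduli space a structure that matches the string brackets with $n\geq3$. Moreover, $\rho$ is not faithful, even when $A$ is the ground field and all ranks are used.

We address both points by replacing functions with differential forms. Let $A$ be a dga with a duality class (Definition \ref{dual}), for instance a trace as above, and let $\MC_N$ be the derived Maurer--Cartan space of the matrix algebra $M_N(A)$. Its symplectic form is the term $\omega_2$ of a closed inhomogeneous form $\omega=\sum\omega_p$. For a trace, $\omega_p=\Tr((\dd a)^p)/p!$. Call a sequence $h=(h_p)_{p\ge0}$ of $p$-forms, taken modulo exact forms, Hamiltonian if a single vector field $X_h$ satisfies $\dd h=\iota_{X_h}\omega$. On the space $\Ham(\MC_N)$ of such sequences, consider the higher Poisson brackets of multisymplectic geometry \cite{Rog},
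$$\{h^1,\dots,h^n\}=\iota_{X_{h^1}}\cdots\iota_{X_{h^n}}\omega .$$

\begin{thm}\label{one}
For every $N$, these brackets make $\Ham(\MC_N)$ a gravity algebra, and $\rho$ is the function component of a map of gravity algebras $\hat\rho:HC_-^\bullet(A)\to\Ham(\MC_N)$.
\end{thm}

The theorem of \cite{ATZ} is the function component of the case $n=2$, $N=1$, for classes of even degree. Theorem \ref{one} holds both for polynomial cochains, which can be evaluated at actual solutions, and for the usual complete cochains, which give power series in $a$. The next two theorems concern complete cochains.

A family of sequences $h$, one for each $N$, will be called a \emph{character} if it is additive under direct sums and is fixed by contraction with the central vector field $1$. These are the rules obeyed by the Chern character under sums and under twisting by line bundles. Denote the space of characters by $\Ch^\bullet(A)$, and reduced periodic cyclic cohomology by $\HP^\bullet(A)$.

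\begin{thm}\label{two}
The characters form a gravity subalgebra of $\prod_N\Ham(\MC_N)$, and there is an exact sequence
$$\cdots\to\HP^n(A)\to HC_-^n(A)\overset{\hat\rho}\to\Ch^n(A)\to\HP^{n+1}(A)\to\cdots.$$
If $A$ is connected, then $\hat\rho:HC_-^\bullet(A)\to\Ch^\bullet(A)$ is an isomorphism of gravity algebras.
\end{thm}

The connected case includes the de Rham algebra of any closed oriented manifold, and the Dolbeault algebra of a stable bundle on a compact Calabi--Yau manifold. One cannot have an isomorphism for every $A$; see Example \ref{elliptic}. For a simply connected manifold $M$ we obtain a description of the whole gravity algebra $H^{S^1}_\bullet(LM)$ by Hamiltonian forms; see Section \ref{sec-hol}.

The higher forms also single out the image of the original map $\rho$, with no additivity assumption. A \emph{stable function} is a family of functions on the $\MC_N$ compatible with $a\mapsto a\oplus0$.

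\begin{thm}\label{three}
Let $A$ be connected and formal. A stable function is of the form $\rho(\alpha)$, up to additive constants, if and only if its Hamiltonian vector field preserves $\omega_3$ for every $N$.
\end{thm}

Proposition \ref{rigid} describes the functions preserving $\omega_3$ without either hypothesis on $A$. All three theorems are statements about cohomology; we do not construct a morphism of homotopy gravity algebras.

Several ideas are borrowed. Expressing a Hamiltonian vector field by a Hochschild cochain is the central step of \cite{ATZ}. Symplectic forms are obtained from the Chern character in \cite{PTVV}, and traces of noncommutative forms are studied in \cite{BKR}. The relation between cyclic cohomology and truncated noncommutative de Rham complexes, which underlies Section \ref{sec-iso}, goes back to \cite{Q,Cr,KS}.

\textbf{Notation:} The field $k$ has characteristic zero. All gradings are cohomological, including those of duals, so our $HC_-^n$ is the $HC_-^{-n}$ of \cite{ATZ}. We put $|sx|=|x|-1$. Commutators are graded, the Koszul rule is in force, and products of graded spaces are taken degreewise.

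\section{The gravity algebra $HC_-^\bullet(A)$}

This section fixes our conventions for cyclic cohomology and recalls the string brackets. Let $(A,d_A)$ be a unital dga. Fix $S=ke_1\oplus\dots\oplus ke_r\subset A^0$, where the $e_i$ are nonzero closed orthogonal idempotents with sum $1$, and put $\bar A=A/S$. One may always take $S=k$. We call $A$ \emph{connected} if $H^{<0}(A)=0$ and $S\to H^0(A)$ is bijective. We call it \emph{formal} if it is linked to $H(A)$ by quasi-isomorphisms of dgas under $S$.

\begin{defn}
The normalized Hochschild complex is
$$C=\bigoplus_{n\ge0}\big(A\otimes_S(s\bar A)^{\otimes_Sn}\big)/[S,-].$$
With $\epsilon_i=|x_0|+\dots+|x_i|-i$, its differential and the Connes operator are
\begin{align*}
b(x_0,\dots,x_n)={}&(d_Ax_0,x_1,\dots,x_n)-\sum_{i=1}^n(-1)^{\epsilon_{i-1}}(x_0,\dots,d_Ax_i,\dots,x_n)\\
&-\sum_{i=0}^{n-1}(-1)^{\epsilon_i}(x_0,\dots,x_ix_{i+1},\dots,x_n)\\
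&+(-1)^{\epsilon_{n-1}(|x_n|-1)}(x_nx_0,x_1,\dots,x_{n-1}),\\
B(x_0,\dots,x_n)={}&\sum_{i=0}^n\pm(1,x_i,\dots,x_n,x_0,\dots,x_{i-1}).
\end{align*}
The last sign is the Koszul sign of the rotation of $sx_0,\dots,sx_n$. On the dual $C^*$ put $b\phi=-(-1)^{|\phi|}\phi\circ b$ and $B\phi=-(-1)^{|\phi|}\phi\circ B$. Then $HH^\bullet(A,A^*)=H(C^*,b)$.

Let $C^\bullet(A,A)$ consist of the $S$-bimodule maps $f:\bigoplus_n(sA)^{\otimes_Sn}\to A$ that vanish when an argument lies in $S$. Its product $\cup$ is convolution, and its differential is $\delta f=d_Af-(-1)^{|f|}fb'+[\pi,f]$. Here $\pi(sx)=x$, and $b'$ is the coderivation with components $sx\mapsto-s\,d_Ax$ and $sx\otimes sy\mapsto(-1)^{|x|}s(xy)$. The cohomology is $HH^\bullet(A,A)$. This dga acts on $C^*$ by $f\cdot\phi=(-1)^{|f||\phi|}\phi\circ i_f$, where
$$i_f(x_0,\dots,x_n)=\sum_j(-1)^{|f||x_0|}\big(x_0f(x_1,\dots,x_j),x_{j+1},\dots,x_n\big).$$

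In the \emph{complete setting} all cochains are allowed. As $S$ is separable, the cohomology groups are then the usual ones. In the \emph{polynomial setting} we allow only cochains that vanish on all sufficiently long words.

Let $|u|=2$ and $C^*[u^{-1}]=C^*((u))/uC^*[[u]]$. Negative cyclic cohomology is $HC_-^\bullet(A)=H(C^*[u^{-1}],b+uB)$. The exact sequence
\begin{equation}\label{ses}
0\to C^*\to C^*[u^{-1}]\overset u\to C^*[u^{-1}]\to0
\end{equation}
gives $I:HH^\bullet(A,A^*)\to HC^\bullet_-(A)$ and a connecting map $\B$, with $\B I=B$.
\end{defn}

\begin{defn}\label{dual}
Let $\tau\in HH^\bullet(A,A^*)$ be a homogeneous class with $B\tau=0$. Consider the conditions:
\begin{itemize}
\item[(a)] the pairing $\tau(xy)$ identifies $H(A)$ with a shift of $H(A)^*$;
\item[(b)] the map $HH^\bullet(A,A)\to HH^\bullet(A,A^*)$, $f\mapsto f\cdot\tau$, is bijective.
\end{itemize}
In the complete setting, $\tau$ is a \emph{duality class} if (a) holds. Then (b) holds too, as one sees by filtering by the number of arguments; see \cite[Section 3]{Men}. In the polynomial setting, $\tau$ is a duality class if (b) holds.

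Fix a duality class, and a cocycle representing it. For $\alpha\in HC^\bullet_-(A)$ define $f_\alpha$ by $f_\alpha\cdot\tau=\B\alpha$. The \emph{string brackets} are
$$\{\alpha_1,\dots,\alpha_n\}=I\big((f_{\alpha_1}\cup\dots\cup f_{\alpha_n})\cdot\tau\big),\qquad n\ge2.$$
\end{defn}

A \emph{gravity algebra} is a graded space with graded symmetric brackets of degree $-1$, one of each arity $n\geq2$, such that for $m\geq3$ and $l\geq0$,
\begin{multline}\label{grav}
\sum_{i<j}\pm\{\{x_i,x_j\},x_1,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_m,y_1,\dots,y_l\}\\=\{\{x_1,\dots,x_m\},y_1,\dots,y_l\}.
\end{multline}
The signs are Koszul signs, and the right side means $0$ if $l=0$. For this purpose $\alpha$ is given the degree $|f_\alpha|=|\alpha|-|\tau|-1$. The operator $B$ makes $HH^\bullet(A,A)$ a BV algebra \cite[Section 4]{Men}, and so the string brackets satisfy \eqref{grav}; see \cite{Ge,CS,CEL}. Our proofs use only their definition.

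\begin{exams}
\
\begin{itemize}
\item A graded trace $\Tr:A\to k$ with $\Tr\circ d_A=0$ is a cocycle supported on words $(x_0)$, so $B\Tr=0$. Condition (b) is then the isomorphism by which the bracket is defined in \cite{ATZ}, and our binary bracket is theirs, up to sign conventions.
\item In the complete setting, integration is a duality class on $\Omega^\bullet(M,\End E)$ for a flat complex bundle on a closed oriented manifold, and on $\Omega^{0,\bullet}(M,\End E)$ for a holomorphic bundle on a compact Calabi--Yau manifold. Suppose $E$ is a sum of pairwise nonisomorphic irreducible flat bundles, or of pairwise nonisomorphic stable bundles of the same slope. Then $A$ is connected, with the projections as the $e_i$.
\item A finite dimensional unital cyclic $A_\infty$ algebra has the cocycle $x\mapsto\langle x,1\rangle$. In the complete setting this gives a duality class on any quasi-isomorphic unital dga, whether or not that dga has a strict trace.
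\end{itemize}
\end{exams}

\section{Forms on Maurer--Cartan solutions}

We describe the Cartan calculus of $\MC_N$ by a relative Weil algebra, and then map cyclic cochains to it. Put $\g=M_N(A)$ and $\h=M_N(S)$.

For a graded space $V$ let $W(V)=\Hom(\Sym(s\g\oplus\g),V)$. Convolution gives products $W(V)\otimes W(V')\to W(V\otimes V')$. The projections to the two summands define $a\in W(\g)$ of degree $1$ and $F\in W(\g)$ of degree $0$. We regard $W(V)$ as the space of $V$-valued power series in $a$ and $F$, and call the order in $F$ the form degree. A derivation is specified by its values on $a$ and $F$, and acts on every $W(V)$. We use the following ones, where $x\in\h$ and $X\in W(\g)$:
\begin{align*}
Qa&=-d_Aa-a^2,& \dd a&=F,& \iota_Xa&=0,& j_xa&=x,\\
QF&=-d_AF-[a,F],& \dd F&=0,& \iota_XF&=X,& j_xF&=0.
\end{align*}
Thus $Q$, $\dd$, $\iota_X$ have degrees $1$, $-1$, $|X|$. Evaluating on $a$ and $F$ gives $Q^2=\dd^2=[Q,\dd]=[\dd,j_x]=0$, and shows that $\ell_x=[Q,j_x]$ sends $a$ to $[a,x]$ and $F$ to $[F,x]$. On $W(\g)$ put $D=Q+d_A+[a,-]$. In the same way one finds
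\begin{equation}\label{cartan}
D^2=0,\qquad DF=0,\qquad[D,\dd]=[F,-],\qquad[D,\iota_X]=[Q,\iota_X]=\iota_{DX}.
\end{equation}

\begin{defn}
The space $\Omega^p=\Omega^p_N$ of \emph{$p$-forms} on $\MC_N$ consists of the elements of $W(k)$ of form degree $p$ killed by all $j_x$ and $\ell_x$. Let $\E^p$ consist of the $y\in W(\g)$ of form degree $p$ with $j_xy=0$ and $\ell_xy=[y,x]$. In the polynomial setting, elements of $\Omega^p$ and $\E^p$ are required to be polynomial in $a$. Put $\Omega=\prod\Omega^p$ and $\E=\prod\E^p$. These are dgas under $Q$ and $D$ respectively, and are preserved by $\dd$ and by $\iota_X$ for $X\in\E^0$. A \emph{function} is a class in $H(\Omega^0)$, and a \emph{vector field} is a class in $H(\E^0)$.

The derived version of $p$-forms modulo exact forms is the complex
$$\Omega^{\le p}=\bigoplus_{q\le p}\Omega^qu^{q-p},$$
with differential $Q+u\dd$, where positive powers of $u$ are set to zero. Put $\F=\prod_pH(\Omega^{\le p})$. The sequences
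\begin{equation}\label{ses2}
0\to\Omega^p\to\Omega^{\le p}\overset u\to\Omega^{\le p-1}\to0
\end{equation}
give $I:H(\Omega)\to\F$ and a connecting map $\bd:\F\to H(\Omega)$, which applies $\dd$ to the coefficient of $u^0$. We have $\bd I=\dd$ and $I\bd=0$.
\end{defn}

By \eqref{cartan}, vector fields act by contraction on $H(\Omega)$ and $H(\E)$. For the constant vector field $1$ we have $[\iota_1,\dd]=j_1$, which vanishes on $\Omega$. Hence $\iota_1$ also gives chain maps $\Omega^{\le p+1}\to\Omega^{\le p}$, and acts on $\F$.

Since $\g$ is associative, vector fields can be multiplied. The next lemma holds for all of them, whether or not they come from Hochschild cochains.

\begin{lem}\label{central}
In $H(\E)$, vector fields commute with $F$ and with each other, and
$$\iota_{X_1}\cdots\iota_{X_n}e^F=X_1\cdots X_n\,e^F.$$
\end{lem}
\begin{proof}
If $DX=0$, then $[F,X]=D\dd X$ by \eqref{cartan}, so $[F,X]=0$ in cohomology. The derivation $\iota_Y$ of $H(\E)$ kills vector fields and sends $F$ to $Y$. Applying it gives $[Y,X]=0$. It follows that $\iota_Xe^F=Xe^F$, and the formula follows by induction.
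\end{proof}

Let $\tr$ be the generalized trace from Hochschild chains of $\g$ to $C$,
$$\tr(y_0,\dots,y_n)=\sum\big((y_0)_{i_0i_1},(y_1)_{i_1i_2},\dots,(y_n)_{i_ni_0}\big).$$
It commutes with $b$ and $B$. For $y_0,\dots,y_n\in\E$ define an element of $W(C)$ by inserting copies of $a$ in all possible ways after $y_0$:
$$\T(y_0,\dots,y_n)=\sum\tr(y_0,a,\dots,a,y_1,a,\dots,a,\ \dots\ ,y_n,a,\dots,a).$$
This is the usual twisting map; compare \cite{PP}. It is killed by $j_x$ because $C$ is normalized, and by $\ell_x$ because $\tr$ is $\h$-invariant. Thus $\phi(\T(y_0,\dots,y_n))\in\Omega$ for every $\phi\in C^*$, in either setting.

\begin{lem}\label{twist}
We have $(Q+b)\T=\T b_D$ and $B\T=\T B$, where $b_D$ is the Hochschild differential of the dga $(\E,D)$.
\end{lem}
\begin{proof}
In $(Q+b)\T$, the terms where $Q+d_A$ acts on an $a$ cancel those where two adjacent $a$'s are multiplied. The terms where $y_i$ is multiplied by a neighbouring $a$ add $[a,y_i]$ to $(Q+d_A)y_i$, giving $Dy_i$. The remaining terms multiply two cyclically adjacent $y$'s. The inserted letters change no signs, since $sa$ is even. Both $B\T$ and $\T B$ are the sum of all rotations of all the words, preceded by $1$.
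\end{proof}

It follows that
$$\theta:C^*\to\Omega,\qquad\theta(\phi)=\phi(\T(e^F)),$$
is a chain map. Its components $\theta_p(\phi)=\phi(\T(F^p))/p!$ satisfy $\iota_1\theta_{p+1}=\theta_p$. For $f\in C^\bullet(A,A)$, extended to matrices by the rule of matrix multiplication, put $X_f=\sum_nf(a,\dots,a)\in\E^0$. The element $\sum_n(sa)^{\otimes n}$ is grouplike and is killed by $Q+b'$. Therefore $X_{f\cup g}=X_fX_g$ and $DX_f=X_{\delta f}$.

\begin{lem}\label{module}
For $\phi\in HH^\bullet(A,A^*)$, $f\in HH^\bullet(A,A)$ and vector fields $X_i$, we have
$$\iota_{X_1}\cdots\iota_{X_n}\theta(\phi)=\iota_{X_1\cdots X_n}\theta(\phi),\qquad\theta(f\cdot\phi)=\iota_{X_f}\theta(\phi)\qquad\text{in }H(\Omega).$$
\end{lem}
\begin{proof}
By Lemma \ref{twist}, $y\mapsto\phi(\T(y))$ induces a map $H(\E)\to H(\Omega)$. It commutes with contractions in the graded sense, since they kill $a$. The first formula now follows from Lemma \ref{central}. So does the second, because $i_f\T(e^F)=\T(e^FX_f)$.
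\end{proof}

The map $\theta$ does not intertwine $B$ and $\dd$ on cochains. The correction terms can be found once and for all in one variable. Let $R_n=k[t]\otimes(k[t]/k)^{\otimes n}$, with $|t|=0$, completed with respect to polynomial degree. Define
$$J(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^i(x_0,\dots,x_i,t,x_{i+1},\dots,x_n).$$
This is the shuffle product with the odd cycle $B(t)=(1,t)$. Hence $J^2=[b,J]=[B,J]=0$; see \cite[Sections 4.2, 4.3]{L}. So $b+u(B-J)$ is a differential on $R[[u]]$.

\begin{lem}\label{univ}
There is a cycle $c=\sum_{j\ge0}c_ju^j$ for $b+u(B-J)$ with $c_j\in R_{2j}$ and $c_0=e^t$. Moreover, $\partial_tc-c$ is a boundary.
\end{lem}
\begin{proof}
Recall that $HH_1(k[t])=k[t]\,dt$ via $(x,y)\mapsto x\,dy$, and that $HH_n(k[t])=0$ for $n\ge2$. The same holds after completion, since $b$ preserves polynomial degree. We must solve $bc_{j+1}=-(B-J)c_j$. By induction the right side is a $b$-cycle. For $j\geq1$ it is therefore a boundary. For $j=0$ its class is $e^tdt-d(e^t)=0$.

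The operator $\partial_t$, acting on words by the Leibniz rule, commutes with $b$ and $B$. It commutes with $J$ because an inserted $1$ is zero. So $\partial_tc-c$ is a cycle with no $u^0$ term. Its lowest term is a $b$-cycle in some $R_{2j}$ with $j\geq1$, and can be removed by subtracting a boundary divisible by $u^j$. Repeating this proves the last claim.
\end{proof}

\begin{defn}
Substitute $F$ for $t$ in $c$, and put $\ch=\T(c(F))\in W(C)[[u]]$. Define the $k[[u]]$-linear map
$$\Theta:C^*((u))\to\Omega((u)),\qquad\Theta(\phi)=\phi(\ch).$$
Let $\Theta_p$ be its component in $\prod_q\Omega^qu^{q-p}$. Discarding positive powers of $u$ gives maps $\hat\rho_p:C^*[u^{-1}]\to\Omega^{\le p}$. We write $\hat\rho=(\hat\rho_p)_{p\geq0}$.
\end{defn}

The part of $\ch$ of form degree zero is $\T(1)$. So for $\alpha=\sum\alpha_iu^{-i}$,
$$\rho(\alpha):=\hat\rho_0(\alpha)=\sum_n\alpha_0\big(\tr(1,a,\dots,a)\big),$$
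which is the formula of \cite{ATZ}.

\begin{prop}\label{chain}
The $\Theta_p$ are chain maps from $b+uB$ to $Q+u\dd$. On cohomology,
$$\hat\rho I=I\theta,\qquad\bd\hat\rho=\theta\B,\qquad\dd\theta=\theta B,\qquad\iota_1\hat\rho=\hat\rho.$$
\end{prop}
\begin{proof}
Let $w\in R$. The entries of $w(F)$ are killed by $D$ and by $\dd$. Since $\dd(sa)=-sF$, we have $\dd\T(w(F))=-\T((Jw)(F))$. With Lemma \ref{twist} this gives
\begin{equation}\label{key}
(Q+u\dd+b+uB)\,\T(w(F))=\T\big(((b+u(B-J))w)(F)\big).
\end{equation}
Hence $\ch$ is a cycle, and $\Theta$ is a chain map. So is each $\Theta_p$, because $Q+u\dd$ preserves $\prod_q\Omega^qu^{q-p}$. As $\Theta(\phi)\equiv\theta(\phi)$ modulo $u$ for $\phi\in C^*$, the triple $(\theta_p,\hat\rho_p,\hat\rho_{p-1})$ maps \eqref{ses} to \eqref{ses2}. This proves the first two identities, and they imply the third. Finally $\iota_1\ch=\T((\partial_tc)(F))$, which differs from $\ch$ by a boundary, by Lemma \ref{univ} and \eqref{key}.
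\end{proof}

\section{The induced gravity map}

Put $\omega=\theta(\tau)=\sum_p\omega_p\in H(\Omega)$. Since $B\tau=0$, Proposition \ref{chain} gives $\dd\omega=0$. A vector field $X$ \emph{preserves} $\omega_p$ if $\dd\iota_X\omega_p=0$ in $H(\Omega^p)$.

\begin{defn}
An element $h\in\F$ is \emph{Hamiltonian} if $\bd h=\iota_X\omega$ for some vector field $X$. These elements form the space $\Ham(\MC_N)$, in which $h$ is given the degree $|X|=|h|-|\tau|-1$. If $\bd h^i=\iota_{X_i}\omega$, define
$$\{h^1,\dots,h^n\}=I(\iota_{X_1}\cdots\iota_{X_n}\omega).$$
\end{defn}

Contractions commute with each other. So the bracket is graded symmetric, and depends on $X_i$ only through $\iota_{X_i}\omega=\bd h^i$.

\begin{thmone}
For every $N$, these brackets make $\Ham(\MC_N)$ a gravity algebra, and $\rho$ is the function component of a map of gravity algebras $\hat\rho:HC_-^\bullet(A)\to\Ham(\MC_N)$.
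\end{thmone}
\begin{proof}
Let $\bd h^i=\iota_{X_i}\omega$ for $1\le i\le m$, and choose cocycles for the $X_i$. The derivation $[[\dd,\iota_{X_i}],\iota_{X_j}]$ lowers form degree by one and commutes with $Q$, $j_x$ and $\ell_x$. It is therefore $\iota_{Z_{ij}}$ for a cocycle $Z_{ij}\in\E^0$. In particular it commutes with all contractions by vector fields.

Now move $\dd$ to the right in $\dd\iota_{X_1}\cdots\iota_{X_m}\omega$. The term with no commutator vanishes since $\dd\omega=0$. The terms with a single commutator vanish since also $\dd\iota_{X_i}\omega=\bd I\bd h^i=0$. Only the double commutators remain. By Lemma \ref{module},
$$\bd\{h^1,\dots,h^m\}=\iota_Z\omega,\qquad Z=\sum_{i<j}\pm Z_{ij}X_1\cdots\widehat{X_i}\cdots\widehat{X_j}\cdots X_m,$$
with the Koszul sign of moving $X_i,X_j$ to the front. So the bracket is Hamiltonian, with vector field $Z$. The case $m=2$ shows that $Z_{ij}$ is a vector field for $\{h^i,h^j\}$. Let $Y_1,\dots,Y_l$ be vector fields for $l$ further Hamiltonian forms. By Lemma \ref{module}, the left side of \eqref{grav} is $I(\iota_{ZY_1\cdots Y_l}\omega)$. For $l>0$ this is the right side. For $l=0$ it is $I\bd\{h^1,\dots,h^m\}=0$. Thus $\Ham(\MC_N)$ is a gravity algebra.

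For $\alpha\in HC^\bullet_-(A)$ put $X_\alpha=X_{f_\alpha}$. Proposition \ref{chain} and Lemma \ref{module} give
$$\bd\hat\rho(\alpha)=\theta(\B\alpha)=\theta(f_\alpha\cdot\tau)=\iota_{X_\alpha}\omega.$$
So $\hat\rho(\alpha)$ is Hamiltonian. The same two results give
\begin{align*}
\hat\rho\{\alpha_1,\dots,\alpha_n\}&=I\theta\big((f_{\alpha_1}\cup\dots\cup f_{\alpha_n})\cdot\tau\big)\\
&=I(\iota_{X_{\alpha_1}}\cdots\iota_{X_{\alpha_n}}\omega)=\{\hat\rho(\alpha_1),\dots,\hat\rho(\alpha_n)\}.\qedhere
\end{align*}
\end{proof}

To recover \cite[Theorem 1]{ATZ}, take the polynomial setting with $N=1$, $S=k$, and $\tau=\Tr$ of even degree. The lowest components of the last two displays are
$$\dd\rho(\alpha)=\Tr(X_\alpha\,\dd a),\qquad\rho\{\alpha_1,\dots,\alpha_n\}=\Tr(X_{\alpha_1}\cdots X_{\alpha_n}).$$
Evaluate at a solution $a\in A^{odd}$ and on tangent vectors $Y\in A^{odd}$ with $d_AY+[a,Y]=0$. This kills $Q$-coboundaries. For even $\alpha$, the first formula says that $-X_\alpha$ is the Hamiltonian vector field of $\rho(\alpha)$ in the convention of \cite{ATZ}. The second, for $n=2$, is then their theorem.

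\section{The kernel and the image}\label{sec-iso}

From now on we work in the complete setting and let $N$ vary.

\begin{defn}
A family $(h^N)_{N\geq1}$ of classes in $H(\Omega_N^{\le p})$, or in $H(\Omega^p_N)$, is \emph{additive} if
$$h^{N+N'}(a\oplus a',F\oplus F')=h^N(a,F)+h^{N'}(a',F').$$
This is an equality of cohomology classes, in the complex defined as above for the pair $M_N(S)\times M_{N'}(S)\subset M_N(A)\times M_{N'}(A)$. A \emph{character} is a family of elements $h^N\in\F$ whose components are additive and which satisfies $\iota_1h^N=h^N$. Characters of cohomological degree $n$ form the space $\Ch^n(A)$.
\end{defn}

Let $V=s\bar A\oplus A$, and let
$$L=\bigoplus_{n\ge1}\big(V^{\otimes_Sn}/[S,-]\big)_{\Z/n}$$
be the space of cyclic words. Write $L^p$ for the part with $p$ letters from the second summand; thus $L^1=C$. A linear form on $L$, applied to $\sum_n\frac1n\tr((sa+F)^{\otimes n})$, gives a \emph{single trace} form for every $N$. Put $\K^p=(L^p)^*$ for $p\geq1$. Put $\K^0=(L^0)^*\oplus k$, where the last summand is spanned by the family of constants $N$. The operators $Q$, $\dd$ and $\iota_1$ act on $\K$, and $\K^{\le p}$ is defined like $\Omega^{\le p}$. By their formulas, $\theta_p$ and $\hat\rho_p$ take values in $\K^p$ and $\K^{\le p}$.

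The space $\Omega_N$ is the dual of the coinvariants $U_N=\Sym(M_N(V))_\h$, where $\h\cong\mathfrak{gl}_N^{\,r}$. We use the fundamental theorems of invariant theory as in the proof of the Loday--Quillen--Tsygan theorem \cite[Chapters 9, 10]{L}. They say that the multilinear invariants of $n$ matrices are spanned by products of traces, with no relations when $N\geq n$. Applied to the $r$ factors of $\h$, they give an isomorphism of coalgebras
\begin{equation}\label{lqt}
\varinjlim U_N\cong\Sym L,
\end{equation}
under which $\Sym^mL$ is dual to products of $m$ traces. The doubling map $x\mapsto x\oplus x$ acts on $\Sym^mL$ by $2^m$. It commutes with the transposes of $Q$ and $\dd$, so these preserve each $\Sym^mL$. Being coderivations, they are induced by their restrictions to $L$.

\begin{lem}\label{add}
The additive families in $H(\Omega_N^{\le p})$ are in bijection with $H(\K^{\le p})$, and those in $H(\Omega^p_N)$ with $H(\K^p)$. Hence $\Ch^n(A)=\varprojlim_pH^n(\K^{\le p})$, the limit being taken along $\iota_1$.
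\end{lem}
\begin{proof}
The constants are a direct summand of each complex in which they occur. The constant term of an additive family is proportional to $N$, and we subtract it. Setting $a'=F'=0$ then shows that the family is compatible with restriction from rank $N+N'$ to rank $N$. Homology commutes with direct limits and with duals, so $\varprojlim_NH(\Omega_N^{\le p})=H(\varprojlim_N\Omega_N^{\le p})$. By \eqref{lqt}, the latter complex is a product of complexes indexed by the number $m$ of traces. Setting $a'=a$ and $F'=F$ shows that doubling multiplies our class by $2$. So it lies in the factor $m=1$. Conversely, single trace forms are additive. The proof for $\Omega^p$ is the same.
\end{proof}

\begin{lem}\label{theta}
For $p\ge1$, the map $\theta_p:C^*\to\K^p$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The map $\theta_1$ is an isomorphism, and $\iota_1^{p-1}\theta_p=\theta_1$. So $\theta_p$ is injective on cohomology.

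Let $\mathbb B=\bigoplus_nA\otimes_S(s\bar A)^{\otimes_Sn}\otimes_SA$ be the bar resolution, with signs such that $\mathbb B/[A,-]=C$. Put $G=\mathbb B^{\otimes_Ap}/[A,-]$. The group $\Z/p$ acts on this complex by rotation, and its space of coinvariants is $L^p$. Applying the augmentation $\mathbb B\to A$ to the first $p-1$ factors gives a quasi-isomorphism $\mathbb B^{\otimes_Ap}\to\mathbb B$ of cofibrant bimodules. This is a homotopy equivalence, so it induces a quasi-isomorphism $\mu:G\to C$.

In the bar resolution of $\g$ consider $\beta=\sum(1,a,\dots,a,1)$. As in Lemma \ref{twist}, we have $(Q+b)\beta=-[a,\beta]$. Also $(Q+d_A)F=-[a,F]$. Therefore
$$z=\tr(F\beta\otimes\dots\otimes F\beta)\in W(G)$$
is a cycle, and $\mu z=\T(F^p)$. Pairing with $z$ is a chain map $\zeta:G^*\to\K^p$. It is bijective on the subcomplex $(G^*)^{\Z/p}=(L^p)^*$, hence surjective on cohomology. So is $\theta_p=\zeta\mu^*/p!$.
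\end{proof}

All these complexes restrict surjectively to the corresponding complexes for the algebra $S$. A tilde denotes the kernel of restriction. In particular,
$$\HP^\bullet(A)=H(\tilde C^*((u)),b+uB).$$
Let $\K_{(p)}=\prod_q\K^qu^{q-p}$, with differential $Q+u\dd$, and let $\K^{>p}$ be its part with $q>p$.

\begin{lem}\label{poincare}
The complex $\tilde\K_{(p)}$ is acyclic.
\end{lem}
\begin{proof}
Up to even shifts, it is the dual of the quotient of $L$ by the cyclic words of the algebra $S$. Filter this quotient by the number of letters. The filtration is increasing, exhaustive and bounded below. On the associated graded, the differential is induced by one on $V$, made of $d_A$ and the projection $A\to s\bar A$. For this differential, $S\to V$ is a quasi-isomorphism of $S$-bimodules. Cyclic tensor powers over $S$ preserve quasi-isomorphisms, since $S$ is separable and $k$ has characteristic zero. So the associated graded is acyclic.
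\end{proof}

\begin{thmtwo}
The characters form a gravity subalgebra of $\prod_N\Ham(\MC_N)$, and there is an exact sequence
$$\cdots\to\HP^n(A)\to HC_-^n(A)\overset{\hat\rho}\to\Ch^n(A)\to\HP^{n+1}(A)\to\cdots.$$
If $A$ is connected, then $\hat\rho:HC_-^\bullet(A)\to\Ch^\bullet(A)$ is an isomorphism of gravity algebras.
\end{thmtwo}
\begin{proof}
By Proposition \ref{chain} and Lemma \ref{add}, $\hat\rho$ takes values in characters. Let $h$ be any character. By Lemmas \ref{add} and \ref{theta}, the component of $\bd h$ of form degree $p\geq1$ is $\theta_p(\phi_p)$ for a unique class $\phi_p$. Since $\iota_1\bd h=\bd h$, all the $\phi_p$ equal one class $\phi$, and $\bd h=\theta(\phi)$ in form degree zero as well. Writing $\phi=f\cdot\tau$ gives $\bd h=\iota_{X_f}\omega$. So $h$ is Hamiltonian. By Lemma \ref{module}, a bracket of characters lies in the image of $I\theta=\hat\rho I$, and is again a character.

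Next, for $p\geq0$ the map $\Theta_p$ gives a diagram with exact rows
$$\xymatrix{0\ar[r]&uC^*[[u]]\ar[r]\ar[d]&C^*((u))\ar[r]\ar[d]^{\Theta_p}&C^*[u^{-1}]\ar[r]\ar[d]^{\hat\rho_p}&0\\
0\ar[r]&\K^{>p}\ar[r]&\K_{(p)}\ar[r]&\K^{\le p}\ar[r]&0.}$$
The left map respects the complete filtrations by powers of $u$, and its graded pieces are the $\theta_{p+j}$ with $j\geq1$. It is a quasi-isomorphism by Lemma \ref{theta}. For the same reason $\iota_1:\K^{>p+1}\to\K^{>p}$ is one, as $\iota_1\theta_{q+1}=\theta_q$. Both facts hold for $S$ too, and hence for the reduced complexes. Lemma \ref{poincare} now has two consequences.
\begin{itemize}
\item[(i)] The map $\iota_1:\tilde\K^{\le p+1}\to\tilde\K^{\le p}$ is a quasi-isomorphism.
\item[(ii)] The homotopy fibre of $\hat\rho_p:\tilde C^*[u^{-1}]\to\tilde\K^{\le p}$ is $\tilde C^*((u))$, with its projection to $\tilde C^*[u^{-1}]$.
\end{itemize}
For the algebra $S$ all differentials vanish, $C^*=S^*$, $\ch=\tr e^F$, and $\theta_q$ is bijective for $q\geq1$. So for $S$, both $\hat\rho_p$ and $\iota_1:\K^{\le p+1}\to\K^{\le p}$ are bijective in degrees greater than $-2p$.

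Fix $n$ and take $p$ large. By (i) and the five lemma, the tower $H^n(\K^{\le p})$ is eventually constant, so $\Ch^n(A)=H^n(\K^{\le p})$. In degrees $n$ and $n+1$, the reduced and unreduced homotopy fibres of $\hat\rho_p$ have the same cohomology. Thus (ii) gives an exact sequence
$$\HP^n(A)\to HC^n_-(A)\to\Ch^n(A)\to\HP^{n+1}(A)\to HC_-^{n+1}(A).$$
The outer maps are induced by the projection, so these sequences splice.

Finally, let $A$ be connected. Then $A$ and $s\bar A$ have no cohomology in negative degrees. Filtering by length shows the same for $C$ and $L^0$. So $C^*[u^{-1}]$ and $\K^0$ have no cohomology in positive degrees. Let $Z_p$ be the cone of $\hat\rho_p:C^*[u^{-1}]\to\K^{\le p}$. We have just seen that $H^{>0}(Z_0)=0$. Comparing \eqref{ses} with the sequence \eqref{ses2} for $\K$, and using Lemma \ref{theta}, gives
$$H^n(Z_p)\cong H^{n+2}(Z_{p-1})\cong\dots\cong H^{n+2p}(Z_0).$$
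So $\hat\rho_p$ is bijective on $H^n$ whenever $n+2p\geq2$, and $\hat\rho$ is bijective.
\end{proof}

In particular $\HP^\bullet(A)=0$ for connected $A$, which is a form of a theorem of Goodwillie \cite{Goo}. In general the periodic term does contribute.

\begin{exam}\label{elliptic}
Let $M$ be an elliptic curve, $x\in M$, and let $A$ be the Dolbeault algebra of $E=\mathcal O\oplus\mathcal O(x)$. This bundle generates the derived category. By \cite{Ke} and the degeneration of the Hodge spectral sequence, the mixed complex $(C,b,B)$ is quasi-isomorphic to $\bigoplus H^q(M,\Omega_M^p)$, placed in degrees $q-p$, with zero differentials. So $HC_-^{odd}(A)\ne0$, and every class lifts to $H(C^*((u)))$. Odd classes lift further to $\HP^\bullet(A)$, because $S^*((u))$ is even. Hence $\hat\rho$ vanishes on $HC^{odd}_-(A)$, for every $N$ and every choice of $S$.
\end{exam}

\section{Functions preserving the three-form}

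We now drop additivity and consider all \emph{stable functions}, that is, elements of $\varprojlim_NH(\Omega^0_N)$. Put $P=H(L^0)$. By \eqref{lqt}, a stable function is a linear form $\Phi$ on $\Sym P$. Let $\partial:H(L^1)\to P$ be induced by the transpose of $\dd$, and let $P'\subset P$ be its image.

\begin{lem}
The map $H(\E^0)\to H(\Omega^1)$, $X\mapsto\iota_X\omega_2$, is bijective for each $N$.
\end{lem}
\begin{proof}
Use the complete filtrations by the order in $a$. The graded pieces of the map are obtained by applying $\Hom_\h(\Sym^ns(\g/\h),-)$ to the map $\g\to\g^*$ given, up to sign, by the symmetrization of $\tau(\tr(xy))$. On cohomology this pairing is already graded symmetric, as $\tau$ is a Hochschild cocycle. So $\g\to\g^*$ is a quasi-isomorphism by Definition \ref{dual}(a). The $\h$-modules involved are semisimple, and the lemma follows.
\end{proof}

Thus every function $\Phi$ has a unique Hamiltonian vector field $X_\Phi$, with $\iota_{X_\Phi}\omega_2=\dd\Phi$.

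\begin{prop}\label{rigid}
Let $\Phi$ be a stable function and let $p\geq2$. Then $X_\Phi$ preserves $\omega_{p+1}$ for every $N$ if and only if $\Phi$ vanishes on $P'\cdot P'\cdot\Sym P$. In particular, if $X_\Phi$ preserves $\omega_3$ for every $N$, then it preserves all the higher forms.
\end{prop}
\begin{proof}
We may assume that $\Phi$ is homogeneous. Choose a chain map $L^0\to P$ inducing the identity. It represents each linear form on $\Sym P$ by a cocycle. Let $(m_\lambda)$ be a homogeneous basis of $\Sym P$, with coordinate functions $g_\lambda$. Only finitely many $g_\lambda$ are nonzero on a given element of $U_N$. So sums $\sum g_\lambda\eta_\lambda$ make sense for any forms or elements $\eta_\lambda$ of $\E^0$ of the appropriate degrees. Such a sum is a coboundary if all the $\eta_\lambda$ are.

Define $\psi_\lambda\in P^*$ by $\psi_\lambda(x)=\Phi(m_\lambda x)$. The transpose of $\dd$ on $\Sym L$ is induced from $L$, so
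$$\dd\Phi=\sum\pm g_\lambda\,\dd\psi_\lambda,$$
with signs depending only on $|m_\lambda|$ and $|\Phi|$. Write $\pm\dd\psi_\lambda=\theta_1(\phi_\lambda)$. In cohomology $\theta_2(B\phi_\lambda)=\dd\theta_1(\phi_\lambda)=0$, so $B\phi_\lambda=0$ by Lemma \ref{theta}. Choose cocycles $f_\lambda$ with $f_\lambda\cdot\tau=\phi_\lambda$ in cohomology, and put $X=\sum g_\lambda X_{f_\lambda}$. By Lemma \ref{module},
$$\iota_X\omega_{q+1}=\sum g_\lambda\,\theta_q(\phi_\lambda)\qquad\text{in }H(\Omega^q_N).$$
The case $q=1$ shows that $X=X_\Phi$. Since $\dd\theta_p(\phi_\lambda)=\theta_{p+1}(B\phi_\lambda)=0$, the case $q=p$ gives
$$\dd\iota_X\omega_{p+1}=\sum\dd g_\lambda\;\theta_p(\phi_\lambda).$$

The right side is compatible with restriction in $N$. By \eqref{lqt}, it vanishes for all $N$ exactly when it vanishes as a linear form on $\Sym H(L)$. It can be nonzero only on products $myz$ with $m\in\Sym P$, $y\in H(L^1)$ and $z\in H(L^p)$. By Lemma \ref{theta}, there is an isomorphism $z\mapsto z'$ from $H(L^p)$ to $H(L^1)$ with $\theta_p(\phi)(z)=\theta_1(\phi)(z')$. As $p\geq2$, only the factor $z$ can be paired with $\theta_p(\phi_\lambda)$. The value on a homogeneous product $myz$ is therefore
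$$\pm\sum g_\lambda(m\,\partial y)\,\psi_\lambda(\partial z')=\pm\Phi(m\,\partial y\,\partial z').$$
Both $\partial y$ and $\partial z'$ range over all of $P'$, which proves the claim.
\end{proof}

\begin{thmthree}
Let $A$ be connected and formal. A stable function is of the form $\rho(\alpha)$, up to additive constants, if and only if its Hamiltonian vector field preserves $\omega_3$ for every $N$.
\end{thmthree}
\begin{proof}
The Hamiltonian vector field of $\rho(\alpha)$ is $X_\alpha$, and $\dd\iota_{X_\alpha}\omega=\bd I\bd\hat\rho(\alpha)=0$.

For the converse we first show that $P'=P$. The argument is the standard one with the Euler derivation; compare \cite{Goo} and the discussion of BV-exactness in \cite{KNWY}. Filtering by length shows that quasi-isomorphisms under $S$ preserve $H(L^1)$, $P$ and $\partial$. So we may suppose $A=H(A)$ for this step. Let $f(x)=|x|x$. This is a derivation, so $Y=f(a)$ is a vector field. The operator $\iota_Y\dd$ on $(L^0)^*$ is the transpose of multiplying each word by the sum of the degrees in $A$ of its letters. That sum is positive. Hence $\dd$ is injective on $P^*$, and $\partial$ is onto.

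Now suppose that $X_\Phi$ preserves $\omega_3$ for every $N$. By Proposition \ref{rigid}, $\Phi$ vanishes on $\Sym^{\geq2}P$. So it is a constant plus an element of $P^*=H(\tilde\K^0)$. Since $\HP^\bullet(A)=0$, statement (ii) in the proof of Theorem \ref{two}, with $p=0$, shows that this element is in the image of $\rho$.
\end{proof}

\section{Comparison with generalized holonomy}\label{sec-hol}

Let $M$ be a closed, oriented, simply connected manifold, and take $A=\Omega^\bullet(M)$, $S=k=\mathbb R$ and $\tau=\int_M$. Chen's iterated integrals give isomorphisms
$$H_\bullet(LM)\to HH^{-\bullet}(A,A^*),\qquad\sigma:H_\bullet^{S^1}(LM)\to HC_-^{-\bullet}(A);$$
see \cite{J,GJP}. They carry the Gysin sequence to the long exact sequence of \eqref{ses}. By Merkulov's theorem \cite{Mer}, they carry the loop product to the cup product, transferred by $\tau$. Both compatibilities are explained in \cite[Section 5]{ATZ}. The $n$-ary bracket of Chas and Sullivan is obtained by marking $n$ classes, multiplying them, and erasing the mark. With signs normalized as in Definition \ref{dual}, $\sigma$ therefore preserves all brackets, and Theorem \ref{two} gives the following.

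\begin{cor}
The map $\hat\rho\circ\sigma:H_\bullet^{S^1}(LM;\mathbb R)\to\Ch^{-\bullet}(\Omega^\bullet(M))$ is an isomorphism of gravity algebras.
\end{cor}

Its function component $\rho\circ\sigma$ is the Taylor expansion of the generalized holonomy of \cite{AZ} at the trivial connection. That component kills the classes in $H_{2j}(BS^1)$, $j>0$, carried by the constant loop at a point $x$. Such a class corresponds to a multiple of $\mathrm{ev}_x\,u^{-j}$, and for $p\ge j$,
$$\hat\rho_p(\mathrm{ev}_x\,u^{-j})=\frac{\tr\big(\mathrm{ev}_x(F)^{p-j}\big)}{(p-j)!}\,u^{-j}.$$
These classes are thus detected by the Chern character of the fibre of the universal bundle at $x$.

\end{document}
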